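\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the Huang--Zhang theorems]{A short proof of the Huang--Zhang theorems on bubbling in a rank two Chern--Simons system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Zhang found three necessary conditions for Liouville-type bubbling in the $U(1)\times U(1)$ Chern--Simons system on a flat torus. They deduced that if such bubbling occurs for two double vortices differing by a half period, then the Green function has exactly three critical points. We give a short, self-contained proof of both results. The necessary conditions follow from the Pohozaev identities for the vector fields $1,z,z^3$ and one use of the maximum principle. In the half-period case, the quantity that must be nonpositive turns out to be the integral of a nonzero square. So this bubbling does not occur on any torus.
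\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\mathbb C/\Lambda$ be a flat torus and $G$ its Green function, $-\Delta G=\delta_0-1/|\Omega|$. Near $0$ we write $G(x)=-\frac1{2\pi}\log|x|+\gamma(x)$, with $\gamma$ smooth and even. For $i=1,2$ put $i'=3-i$. We study
\begin{equation}\label{sys}
\Delta u_i+\eps^{-2}e^{u_{i'}}(1-e^{u_i})=4\pi\sum_{l=1}^N\delta_{p_{i,l}}\quad\text{on }\Omega,\qquad i=1,2.
\end{equation}
The $p_{i,l}$ are the \emph{vortex points}. Set
\[
u_{0,i}=-4\pi\sum_l G(\cdot-p_{i,l}),\qquad v_i=u_i-u_{0,i}\in C^\infty(\Omega),\qquad U_i=u_i-2\log\eps .
\]
We say that a sequence of solutions with $\eps\to0$ \emph{bubbles} at distinct points $q_1,\dots,q_k$ if
\begin{itemize}
\item[(B1)] $\sup_{B_r(q_j)}\max(U_1,U_2)\to+\infty$ for all $j$ and all $r>0$;
\item[(B2)] $U_1,U_2\to-\infty$ locally uniformly on $\Omega\setminus\{q_1,\dots,q_k\}$;
\item[(B3)] $u_1,u_2\to-\infty$ uniformly on $\Omega$.
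\end{itemize}

Huang and Zhang \cite{HZ} call a sequence \emph{fully bubbling of Liouville type} if it has the following properties. The maximum $\beta_{ij}$ of $v_i$ on a fixed small disc about $q_j$ is attained at a point $x_{ij}\to q_j$. One has $\beta_{ij}\to-\infty$ and $\beta_{ij}-2\log\eps\to+\infty$, while $v_i-2\log\eps\to-\infty$ locally uniformly away from the $q_j$. Finally,
\begin{equation}\label{extra}
\beta_{1j}-\beta_{2j}=O(1),\qquad |x_{ij}-q_j|=O(\eps e^{-\beta_{ij}/2}).
\end{equation}
Such a sequence satisfies (B2) and (B3), since $u_{0,i}$ is bounded above. It satisfies (B1) if no $q_j$ is a vortex point.

For $\mathbf q=(q_1,\dots,q_k)$ define
\[
G_i^*(\mathbf q)=\sum_j u_{0,i}(q_j)+8\pi\sum_{j<l}G(q_j-q_l),\qquad
W_i=\exp\Big(u_{0,i}+8\pi\sum_jG(\cdot-q_j)\Big).
\]
Near $q_j$ we have
\[
W_i=\frac{e^{K_{ij}}}{|x-q_j|^4},\qquad K_{ij}=u_{0,i}+8\pi\gamma(\cdot-q_j)+8\pi\sum_{l\ne j}G(\cdot-q_l).
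\]
Note that $\nabla K_{ij}(q_j)=\nabla_{q_j}G_i^*(\mathbf q)$, and that $K_{ij}$ is harmonic when $N=2k$. Put $\rho_{ij}=e^{K_{ij}(q_j)}$ and $\Omega_r=\Omega\setminus\bigcup_jB_r(q_j)$, and let
\[
\mathcal D(\mathbf q)=\lim_{r\to0}\sum_{i=1}^2e^{-u_{0,i}(q_1)}\Big(\int_{\Omega_r}W_i-\frac{\pi}{r^2}\sum_j\rho_{ij}\Big).
\]
This is the quantity $\mathcal D^{(2)}(\mathbf q)$ of \cite{HZ}: their $f_{i,j}$ is $K_{ij}-K_{ij}(q_j)$, and $\int_{|x|>r}|x|^{-4}=\pi/r^2$.

\begin{thm}\label{T1}
Suppose that $N\le2k$ and that a sequence of solutions of \eqref{sys} bubbles at $q_1,\dots,q_k$, none of which is a vortex point. Then $N=2k$, and
\begin{itemize}
\item[(i)] $(u_{0,1}-u_{0,2})(q_j)$ does not depend on $j$;
\item[(ii)] $\mathbf q$ is a critical point of both $G_1^*$ and $G_2^*$;
\item[(iii)] $\mathcal D(\mathbf q)\le0$.
\end{itemize}
\end{thm}

\begin{thm}\label{T2}
Let the right sides of \eqref{sys} be $8\pi\delta_{p_1}$ and $8\pi\delta_{p_2}$, where $p_1-p_2$ is one of the three half periods. Then, whatever the torus, there is no fully bubbling sequence of Liouville type.
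\end{thm}

\subsection*{Previous results}
Theorem 1.2 of \cite{HZ} is Theorem \ref{T1} for fully bubbling sequences of Liouville type with $N=2k$. Its proof uses sharp pointwise estimates in the style of Chen and Lin \cite{CL}. It approximates the solutions by entire solutions of a Liouville system, and then bounds and repeatedly improves the error in weighted norms. This requires the classification of the entire solutions and of the kernel of the linearized system \cite{CSW,LZ1,LZ2}. Building on those estimates, Cheng, Li and Zhang \cite{CLZ} recently sharpened them and removed the assumptions \eqref{extra}. I know of no proof by another method. Conversely, Huang \cite{H} constructed bubbling solutions assuming (i), (ii), $\mathcal D(\mathbf q)<0$ and a nondegeneracy condition.

Theorem 1.1 of \cite{HZ} says that, in the setting of Theorem \ref{T2}, if a fully bubbling sequence of Liouville type exists, then $G$ has exactly three critical points. Its proof uses three further results from \cite{LW1,LW2,CKLW}: the bound of five on the number of critical points, the signs of the regularized integrals at those points, and the fact that a point of order four is never critical.

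\subsection*{What is new}
Theorem \ref{T2} appears to be new. It implies \cite[Theorem 1.1]{HZ}, because it shows that the hypothesis of that theorem is never met. Its proof uses none of the three results just listed.

The proof of Theorem \ref{T1} is also new. It needs no approximate solutions, no classification and no nondegeneracy theorem. It is enough to know $e^{U_i}$ up to a bounded factor. The dilation Pohozaev identity bounds the mass near $q_j$ from below, with errors given by first and second moments of the densities. The maximum principle for $U_1-U_2$ shows that the first moments contribute with a good sign. The Pohozaev identity for $z^3$ shows that the second moments are negligible. Since the total mass is fixed, we obtain one inequality, \eqref{final}, which leads to both (ii) and (iii).

Some ingredients are known. The mass count and the use of Green's formula in Lemma \ref{size}(a),(b) follow \cite[Section 3]{HZ} (see also \cite{BCLT}), and Lemma \ref{entire} is due to Chanillo and Kiessling \cite{CK}. Proofs of these are included. Pohozaev identities for holomorphic vector fields have been used for other purposes; see for example \cite{DL,DWZ}.

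\section{The Pohozaev identity}

In Sections 2--4 we assume the hypotheses of Theorem \ref{T1} and pass to subsequences freely. We write $A\asymp A'$ if $A/A'$ lies between two positive constants, and we put $\jb y=(1+|y|^2)^{1/2}$. Points are complex numbers, and $\partial$ is the Wirtinger derivative. Let
\[
g=\eps^2e^{U_1+U_2},\qquad f_i=e^{U_i}-g,\qquad F=f_1+f_2+g .
\]
Then $\partial F=f_1\partial U_1+f_2\partial U_2$. By (B3), $f_i=(1+o(1))e^{U_i}$ uniformly, so $0\le f_i\le e^{U_i}$. By \eqref{sys}, $-\Delta U_i=f_{i'}$ away from the vortex points, and there are constants $c_i=c_i(\eps)$ with
\begin{equation}\label{green}
U_i=c_i+u_{0,i}+G*f_{i'},\qquad \int_\Omega f_i=4\pi N .
\end{equation}

Fix $R\in(0,1)$ so that the closed discs of radius $2R$ about the $q_j$ are embedded, disjoint and free of vortex points. On a disc $B=B_r(q_j)$ with $r\le R$, define the harmonic function $H_i$ by
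\begin{equation}\label{local}
U_i(x)=H_i(x)-\frac1{2\pi}\int_B\log|x-y|\,f_{i'}(y)\,dy .
\end{equation}
By \eqref{green},
\begin{equation}\label{H}
H_i-c_i=u_{0,i}+\int_B\gamma(\cdot-y)f_{i'}(y)\,dy+\int_{\Omega\setminus B}G(\cdot-y)f_{i'}(y)\,dy .
\end{equation}
This is bounded in $C^1(\overline B)$, by (B2) and the mass bound.

Differentiating \eqref{local} gives $\partial U_i=\partial H_i-\frac1{4\pi}\int_B(x-y)^{-1}f_{i'}(y)\,dy$. Insert this in $\partial F=\sum_i f_i\partial U_i$, multiply by a complex polynomial $X$, and integrate by parts. With $\nu$ the outer unit normal, the result is
\begin{equation}\label{P}
\frac1{4\pi}\iint_{B\times B}\frac{X(x)-X(y)}{x-y}f_1(x)f_2(y)
=\int_BX'F+\sum_i\int_BXf_i\,\partial H_i-\frac12\int_{\partial B}XF\bar\nu .
\end{equation}
Write
\[
m_i=\int_Bf_i,\qquad m=m_1+m_2,\qquad d=m_1-m_2 .
\]
Take $X=z:=x-\xi$, where $\xi$ is any point. Since $4m_1m_2=m^2-d^2$ and $g\ge0$, we get
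\begin{equation}\label{P1}
\frac m{16\pi}(m-16\pi)\ \ge\ \frac{d^2}{16\pi}+\Re\sum_i\int_Bzf_i\,\partial H_i-\frac12\Re\int_{\partial B}zF\bar\nu .
\end{equation}

\section{The size of the bubbles}

For a function $0\le\phi\le1$ on $\mathbb C$ with $M=\int\phi<\infty$, let
\[
P\phi(y)=\frac1{2\pi}\int\log\frac{\jb\eta}{|y-\eta|}\,\phi(\eta)\,d\eta ,
\]
so that $-\Delta P\phi=\phi$. The inequalities $|y-\eta|\le\jb y\jb\eta\le\min(\jb y,\jb\eta)^2(1+|y-\eta|)$ give
\begin{equation}\label{pot}
0\le P\phi(y)+\frac M{2\pi}\log\jb y\le C(1+M)+\frac1\pi\int\log\min(\jb y,\jb\eta)\,\phi(\eta)\,d\eta .
\end{equation}
The last integral is $o(\log|y|)$ as $y\to\infty$. This holds uniformly along any sequence of functions $\phi$ that converges in $L^1$.

\begin{lem}\label{entire}
Suppose that $-\Delta V_i=e^{V_{i'}}$ on $\mathbb C$, that $V_i\le0$, and that $M_i=\int e^{V_i}<\infty$, for $i=1,2$. Then $M_1M_2=4\pi(M_1+M_2)$. Hence $M_1+M_2\ge16\pi$, with equality only if $M_1=M_2=8\pi$.
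\end{lem}

\begin{proof}
The function $V_i-Pe^{V_{i'}}$ is harmonic and at most $C\log\jb y$, so it is constant. Since $M_i<\infty$, the lower bound in \eqref{pot} forces $M_{i'}>4\pi$. The upper bound then gives $e^{V_i}=o(|y|^{-2})$, and so $\int|y-\eta|^{-1}e^{V_i(\eta)}d\eta=O(1/\jb y)$. Thus the computation leading to \eqref{P} is valid on all of $\mathbb C$ for $X(y)=y$, with $g=0$, $\partial H_i=0$ and no boundary term. This is the stated identity. The last claim follows from $4M_1M_2\le(M_1+M_2)^2$.
\end{proof}

\begin{lem}\label{size}
We have $N=2k$. There are a scale $t\to0$ with $\eps=o(t)$, and points $\xi_j\to q_j$, such that for each disc $B=B_R(q_j)$,
\[
e^{U_i}\asymp\frac{t^2}{(t^2+|x-\xi_j|^2)^2}\quad\text{on }B,\qquad m_i=8\pi+O(t^{1/2}).
\]
Moreover, there are $\lambda_1,\lambda_2>0$ such that $t^{-2}e^{U_i}\to\lambda_iW_i$ locally uniformly on $\Omega\setminus\{q_1,\dots,q_k\}$.
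\end{lem}

\begin{proof}
(a) Let $\max(U_1,U_2)$ attain its maximum over $\overline B$ at $\xi_j$, and call this maximum $-2\log t_j$. Then $\xi_j\to q_j$ and $t_j\to0$, and $\eps=o(t_j)$ by (B3). The functions
\[
V_i(y)=U_i(\xi_j+t_jy)+2\log t_j
\]
satisfy $V_i\le0$ and $|\Delta V_i|\le1$, and one of them vanishes at $0$. By Harnack's inequality, that one converges in $C^1_{\rm loc}$, and the other either converges or tends locally uniformly to $-\infty$. In the latter case the first limit would be harmonic and nonpositive, hence constant, contradicting $\int_\Omega e^{U_i}\le C$. So both converge, to a pair as in Lemma \ref{entire}.

Thus each of the $k$ limits carries at least $16\pi$ of the mass of $f_1+f_2$. The total mass is $8\pi N\le16\pi k$. Hence $N=2k$, every limit has $M_1=M_2=8\pi$, and no mass is lost. In particular $f_i\rightharpoonup8\pi\sum_j\delta_{q_j}$, and the densities $\phi_i(y)=t_j^2(f_i1_B)(\xi_j+t_jy)$ converge in $L^1(\mathbb C)$.

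(b) The values $V_i(0)$ and $P\phi_{i'}(0)$ are bounded, so \eqref{local} and \eqref{H} give $V_i=P\phi_{i'}+O(1)$ on the rescaled disc. Since $m_{i'}\to8\pi$, \eqref{pot} yields $\phi_i\le C\jb y^{-7/2}$. The last integral in \eqref{pot} is therefore bounded, and
\begin{equation}\label{V}
V_i=-\frac{m_{i'}}{2\pi}\log\jb y+O(1).
\end{equation}
On $\partial B$ we have $U_i=c_i+O(1)$ by \eqref{green}. Comparing with \eqref{V},
\begin{equation}\label{c}
c_i=\Big(\frac{m_{i'}}{2\pi}-2\Big)\log t_j+O(1).
\end{equation}
Let $t=\max_jt_j$. As $c_i$ does not depend on $j$, we have $\log t_j/\log t\to1$.

(c) Apply \eqref{P1} with $\xi=\xi_j$. Both integral terms are $O(t)$, because $\phi_i\le C\jb y^{-7/2}$. So
\[
m-16\pi\ge d^2/m-Ct
\]
for each of the $k$ discs. The left sides have a nonpositive sum. Hence $m-16\pi=O(t)$ and $d^2=O(t)$ for each disc, and $m_i=8\pi+O(t^{1/2})$.

Since $t^{1/2}\log t_j\to0$, we may replace $m_{i'}$ by $8\pi$ in \eqref{V} and \eqref{c}. This gives $t_j^2\asymp e^{c_i}\asymp t^2$ and the two-sided bound on $e^{U_i}$. The last assertion follows from \eqref{green}, (B2) and (a), with $\lambda_i=\lim t^{-2}e^{c_i}$.
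\end{proof}

\section{Proof of Theorem \ref{T1}}

Fix $r\le R$ and $B=B_r(q_j)$. From now on, \emph{all constants are independent of $r$ and $\eps$, and estimates hold once $\eps$ is small enough in terms of $r$}. Put $L=\log(1/t)$ and $W=\lambda_1W_1+\lambda_2W_2$. Both $t^{-2}F$ and $t^{-2}(f_1+f_2)$ tend to $W$ uniformly on $\Omega_r$.

Let $\xi$ be the barycentre of $f_1+f_2$ on $B$, and let $z=x-\xi$. Lemma \ref{size} gives $\xi-\xi_j=O(t)$. So on $B$ we have
\[
f_i\asymp e^{U_i}\asymp b:=\frac{t^2}{(t^2+|z|^2)^2},
\]
and still $m_i=8\pi+O(t^{1/2})$. Direct integration gives
\begin{equation}\label{mom}
\int_Bb|z|\big(1+\log\jb{z/t}\big)=O(t),\qquad \int_Bb|z|^2\asymp t^2L,\qquad\int_Bb|z|^3=O(rt^2).
\end{equation}

By \eqref{H}, $H_i-c_i\to K_{ij}$ in $C^1(\overline B)$. Hence
\begin{equation}\label{taylor}
\partial H_i=\partial H_i(\xi)+\partial^2H_i(\xi)\,z+O(|z|^2)\quad\text{on }B,
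\end{equation}
with bounded coefficients. The constants here do not depend on $r$. Indeed, $\partial K_{ij}$ is a fixed holomorphic function on $B_{2R}(q_j)$, while the holomorphic function $\partial H_i-\partial K_{ij}$ tends to $0$ uniformly on $\overline B$, so that its Taylor coefficients are $o(1)$ and its remainder is $o(1)|z|^2$.

\subsection*{Step 1: the maximum principle for the difference}
Let $h=H_1-H_2-(H_1-H_2)(\xi)$. We claim that
\begin{equation}\label{diff}
U_1-U_2=h+\frac d{2\pi}\log\jb{z/t}+O(|d|+t)\quad\text{on }B.
\end{equation}

Let $\sigma=(f_1-f_2)1_B=(e^{U_1}-e^{U_2})1_B$. Then $\sigma=Q\,(U_1-U_2)$ on $B$, with $Q\asymp b$. Put $Q=0$ outside $B$. By \eqref{local}, the error in \eqref{diff} is the restriction to $B$ of
\[
E(x)=(H_1-H_2)(\xi)+\frac1{2\pi}\int\log|x-x'|\,\sigma(x')\,dx'-\frac d{2\pi}\log\jb{z/t},\qquad x\in\mathbb C .
\]
For each $\eps$ this function is bounded, because $\int\sigma=d$. It satisfies
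\[
\Delta E-QE=Q\Big(h+\frac d{2\pi}\log\jb{z/t}\Big)-\frac d\pi\,b .
\]
Pass to the variable $y=z/t$ and put $\tilde Q=t^2Q$. Since $|h|\le C|z|$,
\[
|\Delta_yE-\tilde QE|\le C_0(|d|+t)\jb y^{-3}.
\]
Here $\tilde Q\ge0$ everywhere, and $\tilde Q\ge1/C$ for $|y|\le3$.

Let $\Phi=A-\jb y^{-1}$, so that $-\Delta\Phi=(|y|^2-2)\jb y^{-5}$. For a large constant $A$,
\[
-\Delta\Phi+\tilde Q\Phi\ge\tfrac12\jb y^{-3}\quad\text{on }\mathbb C.
\]
Thus $\psi=\pm E-2C_0(|d|+t)\Phi$ satisfies $\Delta\psi\ge\tilde Q\psi$. Its positive part is bounded and subharmonic on $\mathbb C$, hence constant. The constant is $0$, because $\tilde Q\not\equiv0$. So $|E|\le2C_0A(|d|+t)$, which proves \eqref{diff}.

Now let $\eps\to0$ in \eqref{diff} at a fixed $x\ne q_j$. Since $dL\to0$, we obtain
\[
\log(\lambda_1/\lambda_2)+(K_{1j}-K_{2j})(x)=(K_{1j}-K_{2j})(x)-(K_{1j}-K_{2j})(q_j).
\]
That is,
\begin{equation}\label{lambda}
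(u_{0,1}-u_{0,2})(q_j)=\log(\lambda_2/\lambda_1)\quad\text{for every }j.
\end{equation}
This proves (i).

\subsection*{Step 2: the second moments are negligible}
Let $T_i=\int_Bzf_i$ and $S_i=\int_Bz^2f_i$. By \eqref{diff}, $|\sigma|\le Cb\,(|z|+t^{1/2}L)$. So the choice of $\xi$ and \eqref{mom} give
\begin{equation}\label{TS}
T_1=-T_2=\frac12\int z\sigma=o(t),\qquad S_1-S_2=\int z^2\sigma=O(rt^2).
\end{equation}

Take $X=z^3$ in \eqref{P}. Since $S_i=O(t^2L)$ and $m_i=8\pi+O(t^{1/2})$, the left side is
\[
\frac1{4\pi}(m_2S_1+T_1T_2+m_1S_2)=2(S_1+S_2)+o(t^2).
\]
The three terms on the right side are as follows.
\begin{itemize}
\item The first is $3(S_1+S_2)+o(t^2)$, because $\int_B|z|^2g\le C\eps^2\int|z|^2b^2\le C\eps^2$.
\item The second is $O(rt^2)$, by \eqref{mom}.
\item The third, divided by $t^2$, tends to $-\frac12r^3\int_{\partial B}\nu^2W$. This is $O(r)$, because $r^4W$ is constant on $\partial B$ up to $O(r)$, and $\int_{\partial B}\nu^2=0$.
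\end{itemize}
Hence $S_1+S_2=O(rt^2)$. Together with \eqref{TS},
\begin{equation}\label{S}
S_1,\ S_2=O(rt^2).
\end{equation}

\subsection*{Step 3: the first moments have a good sign}
Let $a=a_j=\partial h(\xi)$. By \eqref{mom}, \eqref{taylor}, \eqref{TS} and \eqref{S},
\begin{equation}\label{red}
\Re\sum_i\int_Bzf_i\,\partial H_i=\frac12\int\sigma\Re(az)+O(rt^2).
\end{equation}
Insert \eqref{diff} in $\sigma=Q\,(U_1-U_2)$, and use $h=2\Re(az)+O(|z|^2)$ and \eqref{mom}. This gives
\[
\frac12\int\sigma\Re(az)\ge\int_BQ\,(\Re(az))^2-C|a|t\,(t+|d|).
\]
Since $Q\asymp b$ and $B\supset\{|z|<r/2\}$, the integral on the right is at least $3\kappa|a|^2t^2L$ for a constant $\kappa>0$. By Young's inequality,
\begin{equation}\label{sign}
\frac12\int\sigma\Re(az)\ge2\kappa|a|^2t^2L-C\,\frac{t^2+d^2}{L}.
\end{equation}

\subsection*{Step 4: counting the mass}
Substitute \eqref{red} and \eqref{sign} in \eqref{P1}. The term $d^2/16\pi$ absorbs $Cd^2/L$, and $m\to16\pi$. Therefore
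\[
\frac{m-16\pi}{t^2}\ge\kappa L|a_j|^2-\frac r2\int_{\partial B}W-Cr .
\]
Sum over $j$. The total mass is $16\pi k$, so the left sides add up to $-t^{-2}\int_{\Omega_r}(f_1+f_2)$, which tends to $-\int_{\Omega_r}W$. We conclude that
\begin{equation}\label{final}
\kappa L\sum_j|a_j|^2+\int_{\Omega_r}W-\frac r2\int_{\partial\Omega_r}W\le Cr .
\end{equation}

First keep $r$ fixed. As $L\to\infty$, \eqref{final} forces $a_j\to0$, that is, $\partial(K_{1j}-K_{2j})(q_j)=0$. Taking $X=1$ in \eqref{P} and letting $\eps\to0$ gives $\partial(K_{1j}+K_{2j})(q_j)=0$. So $\nabla K_{ij}(q_j)=0$ for all $i$ and $j$, which is (ii).

On $\partial B_r(q_j)$, the harmonic function $K_{ij}-K_{ij}(q_j)$ is now $O(r^2)$ and has mean zero. So the mean of $W_i$ on this circle is $\rho_{ij}r^{-4}+O(1)$. It follows that the limit defining $\mathcal D(\mathbf q)$ exists, and that
\[
\frac r2\int_{\partial B_r(q_j)}W_i=\frac{\pi\rho_{ij}}{r^2}+O(r^2).
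\]
By \eqref{lambda}, $\lambda_i=\lambda e^{-u_{0,i}(q_1)}$ for a common $\lambda>0$. Drop the first term of \eqref{final} and let $r\to0$. We get $\lambda\mathcal D(\mathbf q)\le0$, which is (iii). \qed

\section{Proof of Theorem \ref{T2}}

Suppose that a fully bubbling sequence of Liouville type exists. Here $N=2$ and $u_{0,i}=-8\pi G(\cdot-p_i)$.

\subsection*{Step 1: there is one blow-up point, and it is not a vortex point}
Suppose, say, that $q_j=p_1$. Let $s=\eps e^{-\beta_{2j}/2}\to0$ and $V(y)=v_2(x_{2j}+sy)-\beta_{2j}$. Then $V\le0=V(0)$. Since $\beta_{1j}-\beta_{2j}=O(1)$,
\[
|\Delta V|\le Ce^{u_{0,1}(x_{2j}+sy)}+Cs^2\to0
\]
locally uniformly. By Harnack's inequality, $V\to0$ locally uniformly. Hence $s^2f_2(x_{2j}+sy)\to e^{u_{0,2}(p_1)}>0$ locally uniformly on $\mathbb C$, which contradicts $\int_\Omega f_2=8\pi$.

So Theorem \ref{T1} applies, and it gives $k=1$. Translate so that $q_1=0$. Then $p_1,p_2\neq0$ in $\Omega$.

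\subsection*{Step 2: both vortex points are half periods}
Let $\wp$ be the Weierstrass function of $\Lambda$. For any half period $\omega$,
\begin{equation}\label{wp}
\log|\wp(x)-\wp(\omega)|=4\pi\big(G(x)-G(x-\omega)\big)+\text{const},
\end{equation}
since the difference of the two sides extends to a harmonic function on $\Omega$. By (ii), $\nabla G(p_1)=\nabla G(p_2)=0$. Differentiating \eqref{wp} at $x=p_1$, with $\omega=p_1-p_2$, gives $\wp'(p_1)=0$. Thus $p_1$, $p_2$ and $p_1-p_2$ are the three half periods. Let $e_1,e_2,e_3$ be the corresponding values of $\wp$; they are distinct.

By \eqref{wp}, $e^{-u_{0,i}(0)}W_i$ is a multiple of $|\wp-e_i|^2$. Comparing the poles at $0$ shows that the factor is $e^{8\pi\gamma(0)}$. So
\begin{equation}\label{Dwp}
e^{-8\pi\gamma(0)}\mathcal D=\lim_{r\to0}\Big(\int_{\Omega_r}\big(|\wp-e_1|^2+|\wp-e_2|^2\big)-\frac{2\pi}{r^2}\Big).
\end{equation}

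\subsection*{Step 3: completing the square}
The only zero of $\wp-e_3$ is double. So on $\Omega\setminus\{0\}$ we can locally write $\wp-e_3=\varphi^2$ with $\varphi$ holomorphic. Hence $|\wp-e_3|$ is smooth there, and the equation $\wp'^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3)$ gives
\[
\Delta|\wp-e_3|=4|\varphi'|^2=4\,|\wp-e_1|\,|\wp-e_2| .
\]
Near $0$ we may take $\varphi=x^{-1}+\sum_{n\ge1}\alpha_nx^n$. The mean of $|\wp-e_3|$ on $|x|=r$ is then $r^{-2}+\sum_n|\alpha_n|^2r^{2n}$. By the divergence theorem,
\[
\int_{\Omega_r}|\wp-e_1|\,|\wp-e_2|=\frac\pi{r^2}+O(r^2).
\]
Substituting this for $\pi/r^2$ in \eqref{Dwp}, we find
\[
\mathcal D=e^{8\pi\gamma(0)}\int_\Omega\big(|\wp-e_1|-|\wp-e_2|\big)^2 .
\]
The integrand equals $|e_1-e_2|^2>0$ at $p_1$. So $\mathcal D>0$, which contradicts (iii). \qed

\end{document}
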